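# Fracture of disordered solids in compression: The localization transition to all orders and without the constant-sign approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The crack model of Toussaint and Pride is analyzed with both crack orientations retained and with its Born series summed to all orders. When the crack porosity is free to fluctuate, the structure factor is shown to be bounded at every strain and every negative temperature. When the porosity is prescribed, the free energy and correlation function of the infinite system are obtained exactly in the low-temperature limit, and they are critical at the localization strain $\varepsilon_c$. The correlation length diverges as $|\varepsilon-\varepsilon_c|^{-2}$ along the incipient bands and as $|\varepsilon-\varepsilon_c|^{-1}$ across them, and the singular part of the free energy varies as $|\varepsilon-\varepsilon_c|^{3}$. Higher-order interactions change the amplitudes but not the exponents. Finally, for small cracks and Poisson ratios up to $0.3$, the typical states in a narrow strain window around $\varepsilon_c$ are proved to be bands of coherently oriented cracks separated by nearly intact material.

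## I. Introduction

Toussaint and Pride [1–3], in what we call Papers I–III, describe a compressed rock by a Boltzmann distribution over crack states. Its temperature is negative and originates in quenched disorder. Paper III predicts a continuous localization transition at which a correlation length diverges with exponent 2.

That calculation stops the Born series for the elastic energy at second order. It sums only over states in which all cracks have the same orientation, and it extends the bounded crack amplitudes to unbounded Gaussian variables. Its conclusion suggests that a different exponent might appear if both orientations and the higher-order terms were kept.

Localization has also been treated as a bifurcation [4], and later through progressive damage models [5] and the linear stability of their elastic kernel [6]. Whether it is a critical phenomenon is still debated [7]. We know of no work that evaluates the partition function of Papers I–III without the approximations just listed.

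Here we remove those approximations and obtain three results.

1. If the crack porosity is unconstrained, as in Paper III, the structure factor cannot diverge (Sec. II C).
2. At prescribed porosity and low temperature, the free energy and correlation function can be found exactly (Secs. III and V A). The exponent 2 holds to all orders. The band width, which is finite in Paper III, also diverges, with exponent 1 (Sec. V B).
3. Close to the critical strain, and under a condition on the mineral, banded states carry almost all the probability in this ensemble (Sec. IV C). Paper III had found only that they cost no energy.

## II. Origin of the transition

### A. The Hamiltonian to all orders

A periodic mesovolume contains $N=L^2$ unit square cells. Cell $x$ carries a variable $\varphi_x\in[-1,1]$, whose modulus $\psi_x$ measures the crack size and whose sign gives the orientation. An overbar denotes a volume average, and $\operatorname{var}f=\overline{f^2}-\bar f^{\,2}$.

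By Eq. (19) of Paper II, a cell has stiffness
$$\mathbf C(\varphi)=\mathbf C^0-\psi\,\mathbf D_\pm ,$$
where $\pm$ is the sign of $\varphi$. We measure stiffness in units of the shear modulus. The intact acoustic tensor then has inverse $I-\alpha\, n\otimes n$ in the direction $n$, with $1/2<\alpha<1$. The tensors $\mathbf D_\pm$ are positive definite and proportional to the small crack-size parameter $\epsilon$. We assume that
$$0<\mathbf D_\pm\le\eta\,\mathbf C^0,\qquad \eta<1 .$$

Under an imposed dilatation $\Delta$ and shear $\gamma$, the stress released by a crack is proportional to
$$\sigma=\psi A_\pm,\qquad A_\pm=\begin{pmatrix}c\pm1&\omega\\ \omega&c\mp1\end{pmatrix}.\tag{1}$$
Here $c=\kappa_2/\kappa_1>1$ and $\omega=\kappa_3\gamma/(\kappa_1\Delta)>0$, where the $\kappa_i$ are the material constants of Paper II. The eigenvalues of either matrix are $c\pm\sqrt{1+\omega^2}$. One of them vanishes at the threshold $\omega_c=\sqrt{c^2-1}$ found in Paper III, and we put $\delta=\omega-\omega_c$.

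Minimizing the elastic energy over periodic displacements $u$ gives the interaction term
$$W[\varphi]=\max_u\int\big(2\,\sigma:\nabla u-\nabla u:\mathbf C(\varphi):\nabla u\big)\,d^2x .\tag{2}$$
On the load path, at intensive temperature $T'<0$, the weight of a state is $e^{-H}\prod_xd\varphi_x$, with
$$H=b\sum_x\psi_x+\frac\beta2W,\qquad
b=\frac{(1-q)\epsilon(\kappa_2\Delta^2+\kappa_3\gamma^2)}{2|T'|},\qquad
\beta=\frac{(1-q)(\epsilon\kappa_1\Delta)^2}{(1-\alpha)|T'|},\tag{3}$$
where $q<1$ is the disorder parameter of Paper I. The weight is invariant under parity, which exchanges the two lattice axes and reverses $\varphi$.

Replacing $\mathbf C(\varphi)$ by $\mathbf C^0$ in Eq. (2) gives the leading Born term. In terms of the Fourier coefficients $\sigma_p$,
$$W_0=N\sum_{p\ne0}\big(|\sigma_p\hat p|^2-\alpha|\hat p\cdot\sigma_p\hat p|^2\big),\qquad W_0\le W\le\frac{W_0}{1-\eta}.\tag{4}$$
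This is the quadratic form of Paper II. That paper truncates the sum at the cell scale, whereas we keep every Fourier component of the cellwise constant field. The difference matters in Sec. IV.

We also need the energy of small fluctuations about a uniform state $\varphi=a\ge0$. Let $K_a(n)$ be the acoustic tensor of $\mathbf C(a)$. A normalized lattice mode $k\in[-\pi,\pi]^2\setminus\{0\}$ has energy
$$w_a(k)=\sum_{p\in k+2\pi\mathbb Z^2}\Omega_a(\hat p)\prod_{i=1}^2\frac{\sin^2(p_i/2)}{(p_i/2)^2},\qquad
\Omega_a(n)=A_+n\cdot K_a(n)^{-1}A_+n .\tag{5}$$
Writing $\int_k$ for the average over $[-\pi,\pi]^2$, define
$$s(a)=-\tfrac12\int_k\ln w_a(k).\tag{6}$$

The function $s$ is *decreasing and strictly concave*. Indeed, diagonalizing $K_0$ and $\partial_aK_a$ simultaneously expresses $w_a(k)$ as a positive combination of functions $(1-ay)^{-1}$ with $0<y\le\eta$. These are increasing and strictly log-convex in $a$, and both properties survive summation.

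### B. States of small interaction energy

Below, $C$ denotes constants that do not depend on $L$, on $\beta$, or on the block size $\ell$ introduced later.

#### 1. Differences between neighboring cells

To each cell face attach the pyramid $\max(0,1-2|x_1|-2|x_2|)$, centered at the midpoint of the face. These pyramids do not overlap. A pyramid with vector amplitude $d$ contributes
$$j\cdot d-\frac{2(2-\alpha)}{1-\alpha}|d|^2$$
to the functional defining $W_0$, where $j$ is, up to sign, the jump of $\sigma e_i$ across a face with normal $e_i$. Optimizing each $d$ gives
$$W\ge W_0\ge\frac{1-\alpha}{8(2-\alpha)}\sum_{x,i}\big|(\sigma_{x+e_i}-\sigma_x)e_i\big|^2\ge g\sum_{x,i}(\varphi_{x+e_i}-\varphi_x)^2 .\tag{7}$$
The constant $g$ is positive for $\omega>0$, since $\sigma e_1=(c\psi+\varphi,\omega\psi)$ and $\sigma e_2=(\omega\psi,c\psi-\varphi)$. In particular, $w_a(k)\ge k^2/C$.

#### 2. Fraction of nearly intact cells

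The maximizer $u$ for $W_0$ defines a symmetric divergence-free field $\sigma'=\sigma-\mathbf C^0:\nabla u$. It has the same mean as $\sigma$, and $\overline{|\sigma-\sigma'|^2}\le CW/N$.

For a constant symmetric matrix $B$, the cofactor matrix of $\sigma'-B$ is the Hessian of an Airy function, which is a quadratic plus a periodic function. The determinant of a Hessian is a null Lagrangian, so
$$\overline{\det(\sigma-B)}=\det(\bar\sigma-B)+O\big(\sqrt{W/N}\big).\tag{8}$$

Let $\det^+X$ equal $\det X$ for positive definite $X$ and zero otherwise. If $\bar\sigma-B$ is positive definite, then also
$$\overline{{\det}^+(\sigma-B)}\ge\det(\bar\sigma-B)-C\sqrt{W/N}.\tag{9}$$
For $\sigma'$, with no error term, this is Šverák's inequality [8]. It holds because the (mollified) Airy function minus any linear function attains a minimum. Its gradient therefore maps the set where the Hessian is nonnegative onto the whole plane, and the area formula applies on one period. The errors in Eqs. (8) and (9) come from replacing $\sigma'$ by $\sigma$ and using the Schwarz inequality.

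Taking $B=0$ in Eq. (8) gives
$$\operatorname{var}\varphi=(c^2-\omega^2)\operatorname{var}\psi+O\big(\sqrt{W/N}\big).\tag{10}$$
We deduce the following property.

**(P)** *Fix $\omega\ne\omega_c$ and $\rho>0$. For every $\nu>0$ there are $\tau,e>0$ such that any state with $\bar\psi\ge\rho/2$ and $W\le eN$ has at most $\nu N$ cells with $\psi\le\tau$.*

For $\omega>\omega_c$ we have $c^2-\omega^2<1$. Since $\operatorname{var}\psi\le\operatorname{var}\varphi$, Eq. (10) makes both variances $O(\sqrt e)$, and (P) follows.

For $\omega<\omega_c$ the matrices $A_\pm$ are positive definite. Take $B=tA_+$, with $t\le t_0$ small enough that $\bar\sigma-B>0$. In a positive cell, $\sigma-B$ is semidefinite. In a negative cell,
$$\det(\psi A_--tA_+)=(\omega_c^2-\omega^2)(\psi-\lambda t)(\psi-t/\lambda),\qquad
\lambda=\frac{\sqrt{c^2-\omega^2}-1}{\sqrt{c^2-\omega^2}+1}.\tag{11}$$
Hence $\det-\det^+$ can be negative only where $\lambda t<\psi<t/\lambda$, and there it is at least $-Ct^2$. Where $\psi\le\lambda t/2$, the matrix $\sigma-B$ is negative definite, and $\det-\det^+\ge t^2/C$.

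Subtracting Eq. (9) from Eq. (8), we obtain for the corresponding fractions of cells
$$\operatorname{frac}\{\psi\le\lambda t/2\}\le C\operatorname{frac}\{\lambda t<\psi<t/\lambda\}+Ct^{-2}\sqrt e .$$
The intervals on the right are disjoint for $t=t_0\lambda^{2j}$, $j=1,\dots,m$, so one of them contains a fraction at most $1/m$. Choose $m$ large, set $\tau=t_0\lambda^{2m+1}/2$, and then choose $e$ small. This proves (P). A related zero–one law is known for quasiregular gradients [9].

Equation (11) also shows that $\lambda A_--A_+$ is singular. For $\omega<\omega_c$, suitably inclined thick layers of opposite sign, with amplitude ratio $\lambda$, therefore have $W=o(N)$. These states are absent from the analysis of Paper III. Because of them, energy alone cannot justify a restriction to constant sign.

### C. The ensemble with free porosity

For the measure (3), at every strain, every $T'<0$ and every $L$, any Lipschitz observable $O$ obeys
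$$\langle O^2\rangle-\langle O\rangle^2\le\frac{64}{(1-\eta)^4}\sum_x\big\langle(\partial O/\partial\varphi_x)^2\big\rangle .\tag{12}$$
Applied to the Fourier modes of $\varphi$ or $\psi$, this bounds both structure factors by $64(1-\eta)^{-4}$. We prove it by the single-site method of Helffer and Ledoux [10]. Klartag [11] has a related inequality for potentials with bounded pure second derivatives, a condition that fails here.

The elastic energy is a minimum over $u$ of functions that are concave in $\varphi$, so it is concave. Since the temperature is negative, *$H$ is convex*. Its Hessian consists of a nonnegative regular part and of diagonal delta functions on the planes $\varphi_x=0$.

Fix all cells but one, and regard $H$ as a function of that cell's amplitude $\psi$, for either orientation. Up to a common positive factor,
$$H'=\tfrac12\int_{\rm cell}\varepsilon:\mathbf D:\varepsilon,\qquad
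0\le H''\le\int_{\rm cell}\varepsilon:\mathbf D\mathbf C^{-1}\mathbf D:\varepsilon ,$$
where $\varepsilon$ is the local strain. The upper bound is obtained by dropping the compatibility constraint on the strain increment. Thus $H''\le2\eta H'/(1-\eta\psi)$, and
$$0\le H'(0)\le H'(\psi)\le H'(0)/(1-\eta)^2 .\tag{13}$$

Let $\zeta(1)=0$. For any function $j$ with $j(0)\le H'(0)$, expanding $\int_0^1(\zeta'-j\zeta)^2e^{-H}\ge0$ gives
$$\int_0^1\zeta'^2e^{-H}+H'(0)\,\zeta(0)^2e^{-H(0)}\ge\int_0^1(jH'-j'-j^2)\,\zeta^2e^{-H}.\tag{14}$$
If $H'(0)\ge(1-\eta)^2/4$, take $j=(1-\eta)^2/8$. Otherwise Eq. (13) gives $H'\le1/4$, and we take $j=-\psi/2$. In both cases $jH'-j'-j^2\ge(1-\eta)^4/64$.

Now let $U$ be a Neumann eigenfunction of $-\nabla^2+\nabla H\cdot\nabla$ on the cube $[-1,1]^N$, with eigenvalue $\Lambda>0$. Bochner's identity reads
$$\Lambda\langle|\nabla U|^2\rangle=\sum_{x,y}\langle(\partial_x\partial_yU)^2\rangle+\langle\nabla U\cdot(\operatorname{Hess}H)\nabla U\rangle .$$
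Keep only the terms with $x=y$ and the delta functions, whose weights are the sums of the two one-sided slopes $H'(0)$. Apply Eq. (14) to $\zeta=\partial_xU$ on each half of $[-1,1]$. This gives $\Lambda\ge(1-\eta)^4/64$, which is Eq. (12). To justify the delta functions, mollify $H$ and pass to the limit at fixed $N$; this is possible because $H$ is convex on a slightly larger cube.

Lowering $|T'|$ does not restore the Gaussian behavior of Paper III either. Let $\langle\cdot\rangle_0$ refer to independent cells with weight $e^{-b\psi}$. By Jensen's inequality, the relative entropy of (3) with respect to this measure is at most $\beta\langle W\rangle_0/2=O(N/b)$. The entropy inequality then gives
$$\tfrac b2\langle\psi_x^2\rangle\le O(1/b)+\ln\langle e^{b\psi^2/2}\rangle_0=O(1/b).$$
Hence $\beta\langle\varphi_x^2\rangle\to0$. The cracks shrink too fast for their interaction to organize them.

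## III. Evaluating the partition function at fixed porosity

We therefore consider the mesovolumes that have a given porosity $\rho\in(0,1)$, by conditioning (3) on $|\bar\psi-\rho|\le N^{-1/4}$. The first term of $H$ is then constant up to $o(N)$, and it remains to evaluate
$$Z=\int_{|\bar\psi-\rho|\le N^{-1/4}}e^{-\beta W/2}\prod_xd\varphi_x,\qquad
\Phi=\frac{\ln Z}N-\frac12\ln\frac{2\pi}\beta .$$

The symbol $\lim$ will mean $L\to\infty$ first, as an upper or a lower limit, followed by $\beta\to\infty$. We show that, for every $\eta<1$ and $\omega\ne\omega_c$,
$$\lim\Phi=s(\rho),\qquad \lim\Big\langle\min_\pm\overline{(\varphi\mp\rho)^2}\Big\rangle=0 .\tag{15}$$

### A. Lower bound

Let $y$ be a centered stationary Gaussian field on the lattice, with spectrum $1/(w_a+\mu)$, where $\mu>0$ and $w_a(0)=0$. For a deterministic profile $m_x$, use the trial field
$$\varphi_x=m_x+\beta^{-1/4}\tanh(\beta^{-1/4}y_x).\tag{16}$$
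Its entropy per cell is
$$\tfrac12\ln(2\pi/\beta)+\tfrac12-\tfrac12\int_k\ln(w_a+\mu)+o(1),$$
and $\sqrt\beta(\varphi_x-m_x)\to y_x$ in mean square.

The Gaussian Poincaré inequality shows that $\bar\psi$ has variance $O(1/N)$. If its mean is $\rho$, the constraint holds with probability tending to one, and imposing it changes the energy and entropy by $o(N)$. With $\mathbb E$ denoting the trial average, the Gibbs variational principle gives
$$\Phi\ge\frac12-\frac12\int_k\ln(w_a+\mu)-\frac{\beta\,\mathbb EW}{2N}+o(1).\tag{17}$$

Take $a=m_x=\rho$. Then $\mathbf C(\varphi)\to\mathbf C(\rho)$ uniformly, so $\beta\,\mathbb EW/N\to\int_kw_\rho/(w_\rho+\mu)\le1$. Letting $\mu\to0$, we find for all $\omega>0$ that
$$\liminf\Phi\ge s(\rho).\tag{18}$$

Put $e_\beta=2\beta^{-1}\ln\beta$. The states with $W>e_\beta N$ have total weight at most $(2/\beta)^N$. By Eq. (18), their probability is exponentially small in $N$ once $\beta$ is large.

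### B. Upper bound

Let $\mathcal S(\tau,\nu)$ be the set of admissible states that have $W\le e_\beta N$ and at most $\nu N$ cells with $\psi\le\tau$.

Divide the mesovolume into blocks $B$ of side $\ell\ge4$. The $O(\ell L)$ leftover cells do not affect the limit. Define $W_B$ by Eq. (2), with $u$ vanishing on the boundary of $B$. Then $W\ge\sum_BW_B$, and each $W_B$ satisfies Eq. (7) for the faces inside $B$.

To generate correlations later, fix a lattice vector $r$ and its mirror image $r'$, and set
$$V_B=\frac12\sum_{\substack{x,x'\in B\\ x'-x=r}}(\varphi_x-\varphi_{x'})^2+(r\to r'),\qquad v(k)=2-\cos k\cdot r-\cos k\cdot r'.$$
By Eq. (7), we have $|h|V_B\le W_B/4$ and $|h|v\le w_a/4$ for all sufficiently small $h$, independently of $\ell$.

Define $\Phi_h$ like $\Phi$, but with the integral restricted to $\mathcal S(\tau,\nu)$ and with $W$ replaced by $W+h\sum_BV_B$. We claim that
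$$\limsup\Phi_h\le M(h)+C_0\nu+o_\ell(1),\tag{19}$$
where
$$M(h)=\max_P\int s_h\,dP,\qquad s_h(a)=-\tfrac12\int_k\ln(w_a+hv).$$
The maximum is over probability distributions $P$ on $[0,1]$ with mean $\rho$. The constant $C_0$ is independent of $\tau$ and $\ell$, and $o_\ell(1)\to0$ as $\ell\to\infty$.

#### 1. Decoupling the blocks

Let $a_B$ be the value of $\varphi$ in the lower left cell of $B$, and order the blocks along a path of adjacent blocks. Equation (7) and the Schwarz inequality give $\sum(a_B-a_{B'})^2\le\ell W/g$, where the sum is over consecutive blocks. Hence
$$W\ge(1-\ell^{-1})\sum_BW_B+g\ell^{-2}\sum(a_B-a_{B'})^2 .\tag{20}$$
At fixed $\{a_B\}$, the remaining integrations are now bounded by a product of factors
$$z(a_B)=\int\exp\Big\{-\frac\beta2\big[(1-\ell^{-1})W_B+hV_B\big]\Big\}\,d^{\ell^2-1}\varphi .$$

#### 2. A single block

Using Eq. (7) on a spanning tree of the block, we have for every $a$
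$$z(a)\le(C/\beta)^{(\ell^2-1)/2}.\tag{21}$$

For $a\ge\tau/2$, put $\varphi=a+y/\sqrt\beta$. At fixed $y$ all signs agree when $\beta$ is large, and the constant part of $\sigma$ does no work on a clamped displacement. Therefore $\beta W_B\to y\cdot Q_ay$, the clamped energy in the homogeneous medium $\mathbf C(a)$. Equation (7) supplies a Gaussian majorant, so uniformly in $a\ge\tau/2$,
$$\limsup_{\beta\to\infty}\,(\beta/2\pi)^{(\ell^2-1)/2}z(a)\le\ell\,({\det}'R)^{-1/2},\qquad R=(1-\ell^{-1})Q_a+hV_B .$$
The prime omits the constant zero mode, and the factor $\ell$ comes from pinning one cell. Negative $a$ gives the same bound, by parity.

Compare $R$ with the periodic $\ell\times\ell$ problem, whose eigenvalues are the values of $w_a+hv$ on the discrete zone. Clamped displacements are periodic, so $Q_a^{\rm per}-Q_a\ge0$. Far from the block boundary, the diagonal entries of both matrices tend to $\int_kw_a$, the energy of one cell in an infinite medium. The trace of their difference is therefore $o(\ell^2)$. The remaining differences between $R$ and the periodic matrix have trace norm $O(\ell)$.

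By Lidskii's inequality, the two ordered spectra differ by $o(\ell^2)$ in total. Both matrices also dominate a multiple of the free lattice Laplacian of the block, so their $j$th nonzero eigenvalues lie between $j/(C\ell^2)$ and $C$.

For small $\theta$, the lowest $\theta\ell^2$ eigenvalues thus contribute $O(\ell^2\theta|\ln\theta|)$ to the difference of the logarithmic determinants. The others contribute $o(\ell^2)/\theta$. Letting $\ell\to\infty$ and then $\theta\to0$ yields the Szegő-type limit
$$-\tfrac12\ell^{-2}\ln{\det}'R\to s_h(a).\tag{22}$$
It is uniform in $a$, because $Q_{a'}\le(1+C|a-a'|)Q_a$.

#### 3. Recombining the blocks

On $\mathcal S(\tau,\nu)$, Eq. (7) shows that the mean square of $\varphi_x-a_B$ over all cells tends to zero as $\beta\to\infty$ at fixed $\ell$. The empirical distribution of the $|a_B|$ therefore has mean $\rho+o(1)$, and it gives weight at most $\nu+o(1)$ to $[0,\tau/2]$.

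Use Eq. (21) for the blocks with $|a_B|<\tau/2$ and Eq. (22) for the others. Then integrate over the $a_B$ using the last term of Eq. (20). Each of these integrations but one gives at most $(2\pi\ell^2/g\beta)^{1/2}$. This completes the power $\beta^{-N/2}$, at a cost $O(\ell^{-2}\ln\ell)$ per cell, and proves Eq. (19).

The bounds (18) and (19) are locally uniform in $\omega>0$, including at $\omega_c$.

### C. Matching the bounds

Concavity of $s$ gives $M(0)=s(\rho)$. For $\omega\ne\omega_c$ and any $\nu$, property (P) provides a $\tau$ such that, at large $\beta$, the set $\mathcal S(\tau,\nu)$ contains all admissible states with $W\le e_\beta N$. Letting $\ell\to\infty$ and $\nu\to0$ in Eq. (19), and using Eq. (18), we obtain $\lim\Phi=s(\rho)$.

If the states are further restricted by $\operatorname{var}\psi\ge\theta>0$, the same proof restricts $P$ to have variance at least $\theta$. By strict concavity the maximum is then smaller than $s(\rho)$, so these states are exponentially improbable. Hence $\operatorname{var}\psi\to0$, and Eq. (10) gives $\operatorname{var}\varphi\to0$. This completes the proof of Eq. (15).

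The strict concavity comes entirely from the higher Born terms. They select the uniform states over the mixed layers of Sec. II B through their entropy, an instance of order by disorder [12].

## IV. System properties near localization

### A. Soft modes

At $\omega_c$ we have $A_+=2c\,\hat t\otimes\hat t$. The unit vector $\hat t$ is the band direction, and its normal $\hat n$ has components satisfying $n_{1,2}^2=(1\mp1/c)/2$.

For a direction $\hat p$ at a small angle $\vartheta$ from the soft eigenvector of $A_+$, to first order,
$$A_+\hat p=-(\omega_c\delta/c)\,\hat n+2c\vartheta\,\hat t .$$
Insert this into $\Omega_\rho$, complete the square, and from now on measure $\vartheta$ from the minimizing direction.

In Eq. (5), the terms $p=k+2\pi je_i$ with $j\ne0$ have total weight $\sum_{j\ne0}k_i^2/(2\pi j)^2=k_i^2/12$ at leading order. The terms shifted along both axes are $O(k^4)$. Therefore, up to cubic terms in $(\delta,\vartheta,k)$,
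$$w_\rho(k)=a_1\delta^2+a_2\vartheta^2+a_3k^2,\tag{23}$$
with
$$a_1=\frac{\omega_c^2}{c^2\,\hat n\cdot K_\rho(\hat n)\hat n},\qquad
a_2=4c^2\,\hat t\cdot K_\rho(\hat n)^{-1}\hat t,\qquad
a_3=\frac1{12}\sum_in_i^2\,\Omega_\rho(e_i).$$
All three coefficients are positive. As $\eta\to0$ they tend to $(1-\alpha)\omega_c^2/c^2$, $4c^2$ and $(2-\alpha)\omega_c^2/12$, respectively.

The form (23) is familiar from uniaxial dipolar and elastic transitions [13]. Here its $k^2$ term is generated by the finite size of the cells. It defines two lengths,
$$\xi_\perp=\sqrt{\frac{a_3}{a_1}}\;|\delta|^{-1},\qquad \xi_\parallel=\frac{\sqrt{a_2a_3}}{a_1}\;\delta^{-2}.\tag{24}$$

### B. Free energy and its derivatives

The only singular contributions to $s(\rho)$ come from small $k$ near the directions $\pm\hat n$. There, $w_\rho$ is an analytic function of $(k^2,\vartheta,\delta)$, with $\partial w_\rho/\partial k^2\simeq a_3$.

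Using $w_\rho$ itself as the integration variable, we find that $\int k\,dk\ln w_\rho$ is a smooth function plus a smooth multiple of $\Omega_\rho\ln\Omega_\rho$. The multiple equals $-1/(2a_3)$ at the critical point.

By the Morse lemma, $\Omega_\rho=x^2+m$, with $x\simeq\sqrt{a_2}\,\vartheta$ and $m=a_1\delta^2+O(\delta^3)$. The integral of $(x^2+m)\ln(x^2+m)$ against a smooth weight equal to one at $x=0$ has singular part $\frac{4\pi}3m^{3/2}[1+O(m)]$, as is seen by differentiating twice in $m$. Adding the two directions gives
$$s(\rho)=s_{\rm reg}(\delta)+\frac{1+O(\delta)}{6\pi\,\xi_\parallel\xi_\perp},\tag{25}$$
where $s_{\rm reg}$ and the numerator are smooth.

The singular part is proportional to $|\delta|^3$. The first two strain derivatives of the limiting free energy therefore match across $\omega_c$, and the third jumps.

The cell structure is essential for this continuity. With a kernel that depends on direction only, as in Paper III, the integral $\int d\vartheta\,\ln(a_1\delta^2+a_2\vartheta^2)$ contains the term $2\pi\sqrt{a_1/a_2}\,|\delta|$, whose first derivative already jumps.

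### C. Formation of the bands

Equation (15) describes the approach to $\omega_c$. We now show that the uniform states give way to bands in the immediate neighborhood of $\omega_c$. Assume that
$$(1-\alpha)\,c(c-1)\ge4(2-\alpha).\tag{26}$$
With the value $c=1+2\alpha(1-\alpha)/(2\alpha-1)^3$ of Paper II, this holds for $1/2<\alpha\le5/7$, that is, for positive Poisson ratios up to $0.3$.

*There are $\eta_0,\delta_0,\nu_0>0$, depending only on $\alpha$, $c$ and $\rho$, with the following property. Let $\eta\le\eta_0$ and $0<\tau<\rho/2$. For all sufficiently large $\beta$ and all $|\delta|\le\delta_0\beta^{-1/2}$, with probability tending to one as $L\to\infty$:*

*(a) at least $\nu_0N$ cells have $\psi\le\tau$, so that $\operatorname{var}\psi\ge\nu_0\rho^2/4$;*

*(b) the cracks of the minority orientation carry a porosity $O(\sqrt{e_\beta})$;*

*(c) the Fourier components making an angle larger than $\vartheta$ with the band normal of the majority orientation contribute only $O(\sqrt{e_\beta}/\vartheta^2)$ to $\operatorname{var}\psi$.*

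To prove this, we construct a banded trial state that gives a larger $\Phi$ than the uniform states. Write $w$ for $w_0$ at $\omega_c$, and regard $W_0$ as a quadratic form in $\sigma$.

At $\omega_c$ we have $|A_+e_i|^2\ge2c(c-1)$. Equations (7) and (26) then give $w\ge4k^2/\pi^2$, and hence
$$\Gamma\equiv1-\int_kw^{-1/2}\ge1-\ln(1+\sqrt2)>0 .\tag{27}$$
Also $\int_kw^{-1}<\infty$, because $w\ge(\vartheta^2+k^2)/C$ near the soft directions.

In Eq. (16), give $y$ the spectrum $1/(w+\mu)$, and let $m_x$ form macroscopic stripes whose normal is a rational direction within $1/\beta$ of $\hat n$. On an area fraction $f=(1-\rho)/2$, with indicator $\chi$, set $m_x=y_0/\sqrt\beta$, where $y_0>0$ will be fixed below. Elsewhere let $m_x$ be the constant that makes $\mathbb E\bar\psi=\rho$. This constant tends to $2\rho/(1+\rho)<1$.

Put $\zeta_x=\max(0,-y_x-y_0)$. Up to an error that vanishes in mean square,
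$$\sqrt\beta\,\sigma=\sqrt\beta\,mA_++yA_++\chi\zeta\,(A_++A_-).\tag{28}$$
The last term describes the small cracks whose orientation is reversed. Let $p_0$ be the probability that $y_x<-y_0$.

The three terms have the following energies $W_0$ per cell. The first has $O(\delta_0^2)+o(1)$, since $|A_+\hat n|=O(\delta)$. The second has mean at most $1+o(1)$. The third has mean at most $Cf\,\mathbb E\zeta^2\le Cfp_0/y_0^2$, by the Gaussian tail bound and the boundedness of the variance of $y$.

For the cross term between the last two, write $A_++A_-=2(A_+-S)$, with $S=\operatorname{diag}(1,-1)$. By Eq. (4), a normalized mode with tensor $S$ has energy at most 1. The Schwarz inequality then shows that the cross kernel is at least $2(w-\sqrt w)$. Gaussian integration by parts, with $\mathbb E\,\partial\zeta_x/\partial y_x=-p_0$, bounds the cross term per cell from above by
$$-4fp_0\int_k\frac{w-\sqrt w}{w+\mu},$$
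and the integral tends to $\Gamma$ as $\mu\to0$.

Fix $y_0$ so that $C/y_0^2\le\Gamma$. Then $p_0$ has a positive limit as $\mu\to0$. For small $\delta_0$ and all small $\mu$, we therefore have
$$\beta\,\mathbb EW_0/N\le1-4g_0+o(1),$$
with $g_0>0$ independent of $\mu$ and $\eta$. Equations (4) and (17) give, for small $\eta$,
$$\liminf\Phi\ge s(0)+\frac12-\frac{1-4g_0}{2(1-\eta)}\ge s(\rho)+g_0 .\tag{29}$$

Take $\nu_0=g_0/(2C_0)$. Comparison of Eqs. (19) and (29) shows that $\mathcal S(\tau,\nu_0)$ is exponentially improbable. So is the set where $W>e_\beta N$, and this proves (a).

Next, Eq. (10) gives
$$\bar\psi^{\,2}-\bar\varphi^{\,2}=\operatorname{var}\varphi-\operatorname{var}\psi=O\big(|\delta|+\sqrt{e_\beta}\big),$$
which is (b). Suppose that the majority is positive. Then (b) implies $W_0[\psi A_+]=O(N\sqrt{e_\beta})$. Since $|A_+\hat p|\ge c|\sin\vartheta|$ at an angle $\vartheta$ from the soft eigenvector, Eq. (4) gives (c).

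The mechanism is entropic. Nearly intact regions gain entropy because their small cracks can take either orientation. Near $\omega_c$, the porosity can be expelled from these regions into bands at almost no elastic cost. Only one of the two conjugate families develops in a given mesovolume.

## V. Correlation function

### A. Exact low-temperature limit

Return to a fixed $\omega\ne\omega_c$. Apply Jensen's inequality on the set $\mathcal S(\tau,\nu)$ of Sec. III C, whose probability tends to one. With translation and parity invariance, this gives
$$-\frac{h\beta}2\big[1-O(|r|/\ell)\big]\big\langle(\varphi_0-\varphi_r)^2\big\rangle\le\Phi_h-\Phi+o(1)$$
as $L\to\infty$. Using Eqs. (15) and (19), and letting $\ell\to\infty$ and $\nu\to0$, we obtain
$$\limsup\Big[-\frac{h\beta}2\big\langle(\varphi_0-\varphi_r)^2\big\rangle\Big]\le M(h)-M(0).$$

The unique maximizer for $M(0)$ is the point mass at $\rho$. Moreover, $s_h(a)=s(a)-\frac h2\int_kv/w_a+O(h^2)$ uniformly in $a$. It follows that $M'(0)=-\frac12\int_kv/w_\rho$. Letting $h\to0$ from both sides yields
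$$\lim\beta\big\langle(\varphi_0-\varphi_r)^2\big\rangle=\int_k(1-\cos k\cdot r)\left[\frac1{w_\rho(k_1,k_2)}+\frac1{w_\rho(k_2,k_1)}\right].\tag{30}$$

Up to an additive constant, the limiting correlation function of $\sqrt\beta\,\varphi$ is therefore the average of
$$G_+(r)=\int_k\frac{e^{ik\cdot r}}{w_\rho(k)}$$
and its mirror image.

### B. Two diverging correlation lengths

Write the components of $k$ normal and parallel to the band as $P/\xi_\perp$ and $Q/\xi_\parallel$, with axes attached to the minimizing direction. As $\delta\to0$, Eq. (23) gives
$$\frac{a_1\delta^2}{w_\rho(k)}\longrightarrow\frac1{1+P^2+Q^2/P^2}.$$
The left side is uniformly bounded, so its Fourier transform converges when averaged against smooth test functions.

Let $r$ have components $Y\xi_\perp$ across the band and $X\xi_\parallel$ along it. Integrating over $Q$ by residues, we find in this sense that
$$2\pi\sqrt{a_2a_3}\;\xi_\perp G_+(r)\longrightarrow
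\mathcal G(X,Y)=\int_0^\infty\frac{P\cos PY}{\sqrt{1+P^2}}\;e^{-|X|P\sqrt{1+P^2}}\,dP .\tag{31}$$

The scaling function $\mathcal G$ contains no material parameter. Along the band, $\mathcal G(X,0)$ behaves as $\frac12\sqrt{\pi/|X|}$ for $|X|\ll1$ and as $X^{-2}$ for $|X|\gg1$. These two regimes replace the single $1/r$ law of Paper III.

The lengths (24) are thus the correlation lengths. On a load path along which $\omega$ crosses $\omega_c$ with nonzero slope,
$$\xi_\parallel\propto|\varepsilon-\varepsilon_c|^{-2},\qquad \xi_\perp\propto|\varepsilon-\varepsilon_c|^{-1}.\tag{32}$$
The aspect ratio of the crack clusters diverges with exponent 1, rather than the exponent 2 proposed in Paper III. Eliminating the strain gives $\xi_\parallel=\sqrt{a_2/a_3}\;\xi_\perp^2$, a relation that could be tested on images of the damage field without knowing $\varepsilon_c$.

## VI. Conclusion

The answer to the question raised at the end of Paper III depends on the ensemble. With free porosity, the fully summed Hamiltonian is convex, and its structure factor is bounded at all strains and all negative temperatures.

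With prescribed porosity, the constant-sign restriction becomes exact at low temperature away from $\omega_c$. The approach to localization is then critical, and no anomalous exponent appears at any order of the Born series. The critical behavior involves two diverging lengths, the scaling function (31), and a cubic singularity of the free energy. For $\omega$ within a distance of order $|T'|^{1/2}$ of $\omega_c$, and under the conditions of Sec. IV C, typical states are localized into bands of one orientation.

The exponents refer to the limit $T'\to0^-$, taken after the infinite-volume limit. The banded states are established at small nonzero temperature, but we have not determined whether the free energy is nonanalytic where they first appear. The three-dimensional problem also remains open.
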